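\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\rho}{\varrho}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\ind}{\mathbf 1}
\newcommand{\D}{\mathsf D}
\newcommand{\sa}{\mathsf a}
\renewcommand{\sb}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\tht}{\vartheta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}

\begin{document}

\begin{center}
{\Large\bf The moment duality for infinite rate symbiotic branching\\[1mm] beyond the critical curve}\\[5mm]
{\small Claude. Autonomous unpublished manuscript}
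\end{center}

\begin{abstract}\noindent
The infinite rate symbiotic branching model describes the large scale behaviour of two populations on the line that branch only in each other's presence. Hammer, Ortgiese and V\"ollering expressed its $n$-th moments through coloured Brownian motions when the correlation satisfies $\rho+\cos(\pi/n)<0$. We remove this condition: for $\rho<-\frac12$ the duality holds for every $n$, while for $\rho\ge-\frac12$ the third moments are infinite. We then determine when the moments are finite. The critical correlation exceeds $-\cos(\pi/n)$ for every $n\ge4$, and it depends on the initial condition only through the number $k$ of interfaces. Its distance from $-1$ is asymptotic to $1/(2kn)$ for finite $k$ and to $\frac18 3^{2/3}\pi^2n^{-4/3}$ for $k=\infty$, whereas the earlier condition allows only $\pi^2/(2n^2)$.
\end{abstract}

\section{Introduction}

The symbiotic branching model $\mathrm{cSBM}(\rho,\gamma)$ of Etheridge and Fleischmann \cite{EF04} consists of two nonnegative densities on $\R$ that solve
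\[
\partial_tu^{(i)}_t(x)=\tfrac12\Delta u_t^{(i)}(x)+\sqrt{\gamma\,u_t^{(1)}(x)u_t^{(2)}(x)}\;\dot W^{(i)}_t(x),\qquad i=1,2.
\]
Here $\gamma>0$ is the branching rate, and the two white noises have correlation $\rho$. The choice $\rho=0$ gives the mutually catalytic model of \cite{DP98}, and $\rho=-1$ contains the stepping stone model.

A diffusive rescaling multiplies $\gamma$ by a large factor, so large scales are described by the limit $\gamma\to\infty$. On the lattice this limit was constructed in \cite{KM12,DM12}. On the line, \cite[Thm.~1.10]{BHO16} shows for $\rho\in(-1,0)$ that the solutions $\bfu^{[\gamma]}$ converge in the Meyer--Zheng topology to a c\`adl\`ag measure-valued process $\bfu=(u^{(1)},u^{(2)})$, called $\mathrm{cSBM}(\rho,\infty)$. We refer to \cite{BO20} for a survey.

The moments of these processes have so far been studied below the \emph{critical curve}
\[
p(\rho)=\frac{\pi}{\arccos(-\rho)} .
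\]
By \cite[Thm.~2.5]{BDE11}, the $q$-th moment of $u^{[\gamma],(i)}_t(x)$, started from constants, is bounded in time exactly when $q<p(\rho)$. Hammer and Ortgiese \cite[Prop.~2.8]{HO15} deduced that $\mathrm{cSBM}(\rho,\infty)$ has finite moments of all orders below $p(\rho)$. Hammer, Ortgiese and V\"ollering \cite[Thm.~2.5]{HOV18} then computed the integer moments in this range: if $\rho+\cos(\pi/n)<0$, then for every colouring $c\in\{1,2\}^n$ and $0\le\phi\in L^1(\R^n)$,
\begin{equation}\label{eq:HOV}
\E_{\bfu_0}\int\phi\,d\bfu_t^{(c)}
=\int\phi(x)\,\E_x\Big[\sum_{b\in\{1,2\}^n}M^{[\infty]}_t(X,\delta_c)(b)\,\bfu_0^{(b)}(X_t)\Big]dx<\infty .
\end{equation}
Here $\bfu^{(c)}=u^{(c_1)}\otimes\dots\otimes u^{(c_n)}$, and $X$ is a Brownian motion in $\R^n$. The measure $M^{[\infty]}$ on colourings starts at $\delta_c$. When a new pair $\{i,j\}$ of particles collides, its value at each $b$ with $b_i\ne b_j$ is replaced by $(M(\hat b^i)+M(\hat b^j))/(2|\rho|)$, where $\hat b^i$ is $b$ with the $i$-th colour flipped. As far as we know, these are the best available results on the moments of the limit.

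The restriction on $n$ enters the proof of \eqref{eq:HOV} twice. It makes the dual weights bounded, and it makes the $n$-th powers uniformly integrable as $\gamma\to\infty$. However, the recursion for $M^{[\infty]}$ makes sense for every $n$. Moreover, the weights can become large only if several particles stay together over many scales, which is unlikely on the line.

In this work we show that the identity in \eqref{eq:HOV} holds whenever the process has $n$-th moments, and that it has many more moments than $p(\rho)$ suggests. As $\rho\downarrow-1$, their number is asymptotic to $\sqrt{3/8}\,p(\rho)^{3/2}$ if the types overlap initially, and to $p(\rho)^2/\pi^2$ for complementary Heaviside initial conditions.

\section{Main results}

Throughout, $\rho\in(-1,0)$, the initial densities $\bfu_0$ are nonnegative and bounded, and $\bfu$ is $\mathrm{cSBM}(\rho,\infty)_{\bfu_0}$. We write $w_t=u_t^{(1)}+u_t^{(2)}$, and $(S_t)$ for the heat semigroup. Let $\cT$ be the set of nonzero, nonnegative, continuous functions on $\R$ with compact support.

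\subsection{The duality for moments of all orders}

It is convenient to run the dual forwards in time. Under $\p_{y,b}$, let $X$ be a system of $n$ independent Brownian particles with distinct starting points $y_i$ and initial colouring $C_0=b$. Whenever two particles of different colours meet, one of them, chosen by a fair coin, takes the colour of the other. Let $C_t$ be the colouring and $J_t$ the number of colour changes up to time $t$. Two different pairs never collide simultaneously, so $J_t<\infty$ almost surely. Define
\begin{equation}\label{eq:dual}
\mathcal D^{c}_t(\phi)=\sum_{b}\int_{\R^n}\bfu_0^{(b)}(y)\,\E_{y,b}\big[|\rho|^{-J_t}\phi(X_t)\ind_{C_t=c}\big]\,dy .
\end{equation}
One step of the recursion for $M^{[\infty]}$ is the transition matrix of one meeting, with weight $|\rho|^{-1}$ for a colour change. Reversing the Brownian paths therefore shows that $\mathcal D^c_t(\phi)$ is the dual expression in \eqref{eq:HOV}.

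\begin{thm}\label{thm:duality}
\begin{itemize}
\item[a)] Let $\rho\in(-1,-\frac12)$. For all $n\in\N$, $t>0$, $c\in\{1,2\}^n$ and all measurable $\phi\ge0$,
\[
\E_{\bfu_0}\int\phi\,d\bfu_t^{(c)}=\mathcal D_t^c(\phi)\in[0,\infty].
\]
\item[b)] Let $\rho\in[-\frac12,0)$, and suppose that neither $u_0^{(1)}$ nor $u_0^{(2)}$ is the zero measure. Then $\E_{\bfu_0}\langle w_t,\psi\rangle^3=\infty$ for all $t>0$ and $\psi\in\cT$.
\end{itemize}
\end{thm}

The orders $n\le2$ are covered by \eqref{eq:HOV} for all $\rho<0$. So the duality holds in every case in which both types are present and the $n$-th moments exist.

\subsection{The range of finite moments}

The \emph{number of interfaces} of $\bfu_0$ is the supremum of all $k$ for which there are disjoint intervals $I_0<\dots<I_k$ that carry positive mass of the two types alternately. It equals $1$ for complementary Heaviside initial conditions, and $\infty$ if the densities overlap on a set of positive measure. For a colouring $b$, call $j$ a \emph{wall} if $b_j\ne b_{j+1}$, and let $|b|$ be the number of walls. Put $\W=\{x\in\R^n:x_1<\dots<x_n\}$. For $n\ge3$ and $k\in\N\cup\{\infty\}$ define
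\[
\rho_{n,k}=\sup\Big\{\rho\in[-1,-\tfrac12]:\ \sum_{|b|\le k}\int_{\W\cap[0,1]^n}\E_{y,b}\big[|\rho|^{-J_1}\big]dy<\infty\Big\}.
\]
This number is nonincreasing in $k$, and constant for $k\ge n-1$.

\begin{thm}\label{thm:threshold}
Let $n\ge3$, and suppose that $\bfu_0$ has $k\in\N\cup\{\infty\}$ interfaces. For all $t>0$ and $\psi\in\cT$, the moment $\E_{\bfu_0}\langle w_t,\psi\rangle^n$ is finite if $\rho<\rho_{n,k}$ and infinite if $\rho>\rho_{n,k}$. Moreover,
\[
\rho_{3,k}=-\tfrac12,\qquad\text{and}\qquad \rho_{n,k}>-\cos(\pi/n)\quad\text{for every }n\ge4 .
\]
\end{thm}

Our third result gives the critical values to leading order.

\begin{thm}\label{thm:asymptotics}
As $n\to\infty$, the following hold.
\begin{itemize}
\item[a)] Uniformly in $n^{1/3}\le k\le\infty$, \quad $\displaystyle 1+\rho_{n,k}\sim\frac{3^{2/3}\pi^2}{8}\,n^{-4/3}$.
\item[b)] If $k=o(n^{1/3})$, in particular if $k$ is fixed, \quad $\displaystyle 1+\rho_{n,k}\sim\frac1{2kn}$.
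\end{itemize}
\end{thm}

Since $p(\rho)\sim\pi/\sqrt{2(1+\rho)}$ as $\rho\downarrow-1$, inverting these relations gives the following.

\begin{corollary}
Let $\bfu_0$ have $k\ge1$ interfaces, and let $p^*(\rho)=\sup\{q:\E_{\bfu_0}\langle w_t,\psi\rangle^q<\infty\}$ for some $t>0$ and $\psi\in\cT$. As $\rho\downarrow-1$,
\[
p^*(\rho)\sim\sqrt{3/8}\;p(\rho)^{3/2}\quad\text{if }k=\infty,\qquad
p^*(\rho)\sim\frac{p(\rho)^2}{k\pi^2}\quad\text{if }k<\infty .
\]
\end{corollary}

\begin{rem}
For fixed $n\ge4$ we have no closed formula for $\rho_{n,k}$, and we do not decide whether the moments are finite at $\rho=\rho_{n,k}$. For $\rho\ge-\frac12$ and $n\ge3$, individual mixed moments may be finite although the full moment is not. We make no claim about these.
\end{rem}

\begin{rem}
The proofs borrow several ideas. The approximation in Section~\ref{ssec:scheme} is a variant of the Trotter scheme of Klenke and Oeler \cite{KO10}. We identify its limit with the self-duality of Mytnik \cite{M98}, smoothed as in \cite{BHO16}. Ranking lineages by their labels comes from the lookdown construction of Donnelly and Kurtz \cite{DK99}. Restricting to a good event to gain uniform integrability is familiar from multiplicative chaos \cite{B17}. Section~\ref{sec:critical} uses the vector field method for many-particle Hardy inequalities \cite{HHLT08}, invariant cones in the spirit of \cite{W85}, and the extremal function of Sz.-Nagy's inequality \cite{N41}.
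\end{rem}

We begin in Section~\ref{sec:dual} with the structure of the dual system. Theorem~\ref{thm:duality} is proved in Section~\ref{sec:duality}, and Theorems~\ref{thm:threshold} and~\ref{thm:asymptotics} in Section~\ref{sec:critical}. From now on $z=1/|\rho|$, and $c,C$ also denote positive constants that may change from line to line.

\section{The dual particle system}\label{sec:dual}

In this section $n$ is fixed and $k\le n-1$.

\subsection{Walls and exterior powers}

Write $d_j=x_{j+1}-x_j$ for the gaps, and call $\{d_j=0\}$ the $j$-th face of $\overline\W$. The increasing rearrangement $Y$ of $X$ is a reflected Brownian motion in $\overline\W$ that never visits two faces at once. Let $j_1,\dots,j_m$ be the faces that it visits up to time $t$, with immediate repetitions deleted. Listing the colours from left to right, we have
\[
\E[z^{J_t}g(C_t)\mid Y]=P_{j_1}\cdots P_{j_m}g\,(C_0),\qquad
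P_jg(b)=\begin{cases}g(b),&b_j=b_{j+1},\\ \frac z2\big(g(\hat b^j)+g(\hat b^{j+1})\big),&b_j\ne b_{j+1}.\end{cases}
\]
A colour change either pushes a wall out at one end or moves it to an adjacent gap, where it annihilates with any wall already present. Hence $|C_t|$ does not increase. The path functional
\[
\Gamma_t=\max_{|b|\le k}P_{j_1}\cdots P_{j_m}1\,(b)
\]
is therefore submultiplicative under concatenation of paths. It is also nondecreasing in $t$, and invariant under translation and Brownian scaling.

We extend vectors $g\in\R^{n-1}$ by zero to $\Z$, and define
\begin{equation}\label{eq:B}
(Bg)_j=2|\rho|g_j-g_{j-1}-g_{j+1},\qquad p_jg=g-\tfrac z2(Bg)_j\,e_j,\qquad \Pi_t=p_{j_1}\cdots p_{j_m}.
\end{equation}
Thus $p_j$ replaces $g_j$ by $\frac z2(g_{j-1}+g_{j+1})$. We write $\wedge^i$ for exterior powers.

\begin{lemma}\label{le:algebra}
The matrices $\wedge^ip_j$ are nonnegative, and $\Gamma_t\ge c\max_{i\le k}\|{\wedge^i}\Pi_t\|$. For all but finitely many $\rho\in(-1,0)$, which we call \emph{generic}, we also have $\Gamma_t\le C\max_{i\le k}\|{\wedge^i}\Pi_t\|$, and reversing the path changes $\Gamma_t$ by at most a constant factor.
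\end{lemma}

\begin{proof}
Let $V_i$ be the space of complex functions on $\{1,2\}^n$ that vanish on colourings with fewer than $i$ walls. These spaces are invariant under every $P_j$, and $\Gamma_t$ is the $\ell^\infty$ operator norm of $P_{j_1}\cdots P_{j_m}$ on $V_0/V_{k+1}$. On $V_i/V_{i+1}$, the operator $P_j$ is a nonnegative matrix that commutes with the exchange of the two colours. In terms of sets of walls, it fixes a set not containing $j$, and otherwise moves the wall $j$ to each free adjacent gap with weight $z/2$. This is the matrix of $\wedge^ip_j$ in the standard basis, which proves the first two claims.

Let $\zeta=\exp(\mathrm i\arccos|\rho|)$, and consider the symmetric bilinear form
\[
\mathcal B(g,g')=\sum_{b,b'}(-\zeta)^{\#\{l\,:\,b_l\ne b'_l\}}g(b)g'(b'),
\]
which is a tensor product over the particles. On the coordinates $j,j+1$, the kernel of the projection $P_j$ is spanned by the indicators of $12$ and $21$. Its range is given by $g(12)=g(21)=\frac z2(g(11)+g(22))$. Since $\frac z2(1+\zeta^2)=\zeta$, kernel and range are $\mathcal B$-orthogonal, so $P_j$ is $\mathcal B$-symmetric.

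The determinant of $\mathcal B$ on $V_i$ is a polynomial in $\zeta$ with constant term $1$. For all but finitely many $\rho$, the form is thus nondegenerate on every $V_i$. Then $V_0$ is the $\mathcal B$-orthogonal direct sum of the invariant subspaces $V_i\cap V_{i+1}^\perp\cong V_i/V_{i+1}$. On each of them, reversing the product amounts to taking the $\mathcal B$-adjoint. This gives the remaining claims.
\end{proof}

\subsection{The critical values}

We next show that $\rho_{n,k}$ does not depend on the particular time and spatial window in its definition.

\begin{lemma}\label{le:critical}
Let $n\ge3$ and $\rho\le-\frac12$.
\begin{itemize}
\item[a)] If $\rho<\rho_{n,k}$, then $\int_\W\E_y[\Gamma_t\,\psi^{\otimes n}(Y_t)]\,dy<\infty$ for all $t>0$ and $\psi\in\cT$. Moreover, for bounded $A\subset\W$ we have $\int_A\E_y\Gamma_t\,dy=O(t^{n/2})$ as $t\to\infty$.
\item[b)] If $\E_{y,b}[z^{J_t}\psi^{\otimes n}(X_t)]<\infty$ for some $y\in\W$, some $b$ with $|b|=k$, some $t>0$ and some $\psi\in\cT$, then $\rho\le\rho_{n,k}$.
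\end{itemize}
\end{lemma}

\begin{proof}
By Jensen's inequality, replacing $z$ by $z^\alpha$ with $\alpha\in(0,1)$ replaces $\Gamma_t$ by at most $\Gamma_t^\alpha$.

a) Scaling, translation and monotonicity in $t$ give
\[
\int_{\W\cap[-R,R]^n}\E_y\Gamma_t\,dy\le CR^n\qquad\text{for }t\le4R^2.
\]
This proves the second claim. The same bound holds for a slightly larger $z$. The first claim follows from H\"older's inequality and the Gaussian tails of $Y_t-y$, by summing over the shells $R-1\le|y|_\infty<R$.

b) It suffices to prove finiteness in the definition of $\rho_{n,k}$ after an arbitrarily small decrease of $z$. By H\"older's inequality, such a decrease lets us remove from an expectation any weight that has negative moments of sufficiently high order.

We have $1/S_{t-2s}\psi(x)\le Ce^{Cx^2}$ uniformly in $s\le t/4$. Using the Markov property at time $2s$ and removing the weight $(S_{t-2s}\psi)^{\otimes n}(X_{2s})$, we may assume that $\E_{y,b}z^{J_{2s}}<\infty$ for some small $s$, and that $\rho$ is generic.

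Starting from $(y,b)$, every set of at most $k$ walls is present at time $s/2$ with positive probability. Let $\Delta(x)=\prod_{i<j}(x_j-x_i)$. By the Karlin--McGregor formula, the density of moving to $x\in\W\cap[0,1]^n$ during $[s/2,s]$ without a collision is at least $c\Delta(x)$. With $G_s(x)=\E_x\Gamma_s$, we obtain $\int_{\W\cap[0,1]^n}\Delta G_s<\infty$. By scaling, $\int_{\W\cap[-R,R]^n}\Delta G_1$ grows at most polynomially in $R$.

If $\tau$ is the exit time from a ball around $x$ inside $\W$, then $G_1(x)\le\E_x\Gamma_{\tau+1}=\E_xG_1(Y_\tau)$. So $G_1(x)$ is at most the average of $G_1$ over such a ball. Hence, for some $a<\infty$,
\[
G_1\le C\,\Xi^{a},\qquad\text{where }\ \Xi(x)=1+|x|+\max_j1/d_j .
\]
Now start $Y$ from Lebesgue measure on $\W$, and fix $s\in(0,1]$. Given $Y_s=x$, the reversed past and the future are independent reflected Brownian motions from $x$. Submultiplicativity and Lemma~\ref{le:algebra} give
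\[
\int_\W\E_y\big[\Gamma_1\,\Xi(Y_s)^{-2a-n-1}\big]dy\le C\int_\W G_1^2\,\Xi^{-2a-n-1}<\infty .
\]
Summing over $s=1/m,2/m,\dots,1$, we may replace $\Xi(Y_s)$ by $\Xi_*=\min_{1\le i\le m}\Xi(Y_{i/m})$. By the Markov property, $\p_y(\Xi_*>r)\le C_mr^{-m}$ uniformly in $y\in[0,1]^n$. As $m$ is arbitrary, this weight can be removed too.
\end{proof}

\begin{lemma}\label{le:three}
Let $n=3$. If $z<2$, then $\Gamma_t\le z/(2-z)$. If $z\ge2$ and $b$ is not constant, then $\E_{y,b}[z^{J_t}\psi^{\otimes3}(X_t)]=\infty$ for all $y$, $t>0$ and $\psi\in\cT$.
\end{lemma}

\begin{proof}
Given $Y$, each colour change makes the colouring constant with probability $\frac12$. So $J_t$ is dominated by a geometric variable, which gives the first claim.

The word $j_1,\dots,j_m$ alternates between the two faces. As long as the colouring is not constant, every letter after the first causes a change. Hence $\E[2^{J_t}\mid Y]\ge m$.

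The projection of $X$ to $\{x_1+x_2+x_3=0\}$ is a planar Brownian motion, and $m\ge c|\theta_t|-2$, where $\theta$ is its winding angle. It comes within distance $e^{-r}$ of the origin by time $t/4$ with probability at least $c/r$. By the skew-product representation, it follows that $\p(|\theta_{t/2}|\ge r,\ |X_{t/2}|\le R)\ge c/r$ for a suitable $R$ and all large $r$; compare \cite{S58}. Since $S_{t/2}\psi$ is bounded below on compact sets, the second claim follows.
\end{proof}

\section{The moment duality beyond the critical curve}\label{sec:duality}

We approximate $\bfu_t$ by a lattice scheme and split products of masses according to the ancestral lineages of the sampled individuals. The main point is that adding one lineage to a family without triple collisions produces clusters of at most three particles. For $z<2$, such clusters have bounded expected weight, whatever the value of $n$.

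\subsection{A lattice approximation}\label{ssec:scheme}

Let $(U,V)$ be the exit point from the quadrant of a $\rho$-correlated planar Brownian motion started at $(u,v)$. The exit time $\tau$ has moments of all orders below $p(\rho)/2$, see \cite{S58,BDE11}. Optional stopping for polynomials therefore gives
\[
\E\tau=zuv,\qquad \E U=u,\qquad \E U^2=u^2+zuv,\qquad
\E U^3=u^3+\frac{3uv(2|\rho|u+v)}{4\rho^2-1},
\]
where the last formula requires $\rho<-\frac12$. Put $r_*=3$ if $\rho<-\frac12$, and $r_*=2$ otherwise. For $u>0$ and $r\le r_*$ we then have
\begin{equation}\label{eq:ratios}
\E U^r/\E U^{r-1}=u+z_rv,\qquad z_1=0,\quad z_2=z,\quad 0\le z_3=z_3(u,v)\le C .
\end{equation}

Fix $t>0$, and let $h=\sqrt{t/N}$ and $\mathbb L_l=h(2\Z+l)$ for $0\le l\le N$. For $x\in\mathbb L_0$, let $\bfv_0(x)$ be the average of $\bfu_0$ over $[x-h,x+h]$. For $l\ge1$ and $x\in\mathbb L_l$, put
\[
\bar\bfv_l(x)=\tfrac12\big(\bfv_{l-1}(x-h)+\bfv_{l-1}(x+h)\big).
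\]
Let $\bfv_l(x)$ be the exit point of a Brownian motion as above started at $\bar\bfv_l(x)$, independently for all $l$ and $x$. We call this step \emph{resampling}. We identify $\bfv_l$ with the pair of measures $2h\sum_x\bfv_l(x)\delta_x$, and likewise for $\bar\bfv_l$.

\begin{lemma}\label{le:scheme}
As $h\to0$, $\bfv_N$ converges in law to $\bfu_t$ in the vague topology.
\end{lemma}

\begin{proof}
We use the self-duality function of \cite{M98,EF04},
\[
F(\bfu,\bfv)=\exp\Big(-\sqrt{1-\rho}\,\langle u^{(1)}+u^{(2)},v^{(1)}+v^{(2)}\rangle+\mathrm i\sqrt{1+\rho}\,\langle u^{(1)}-u^{(2)},v^{(1)}-v^{(2)}\rangle\Big).
\]
It satisfies $|F|\le1$ and $|F(\bfu,\bfv)-F(\bfu',\bfv)|\le C\langle|\bfu-\bfu'|,|\bfv|\rangle$. In It\^o's formula for $\rho$-correlated noise in $\bfu$, the second order term has coefficient $4(1-\rho^2)v^{(1)}v^{(2)}F$.

The first moments of $\bfv_N$ are bounded, which gives tightness. It remains to show $\E F(\bfv_N,\Phi)\to\E F(\bfu_t,\Phi)$ for pairs $\Phi$ of nonnegative functions in $C_c^\infty$, since these expectations determine the law. Let $\tilde\bfu$ be an independent $\mathrm{cSBM}(\rho,\gamma)_\Phi$. By \cite[Prop.~5]{EF04},
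\[
H_\gamma(t):=\E F(\bfu_t^{[\gamma]},\Phi)=\E F(\bfu_0,\tilde\bfu_t).
\]

We need two mixed moment bounds. Since $UV=0$, the mixed second moment of the scheme is given by two random walks killed on meeting. The mixed second moment of $\tilde\bfu$ is given by two Brownian motions with weight $e^{-\gamma|\rho|L_s}$, where $L$ is their collision local time \cite{EF04}. Therefore
\begin{equation}\label{eq:mixed}
\E\big[v_l^{(1)}(x)v_l^{(2)}(x+r)\big]\le C\,\frac{|r|+h}{h\sqrt{l+1}},\qquad
\int\E\big[\tilde u_s^{(1)}(x)\tilde u_s^{(2)}(x+r)\big]dx\le C\,\frac{|r|+\gamma^{-1}}{\sqrt s}.
\end{equation}
The second bound also holds with a Riemann sum of mesh $2h$ in place of the integral.

Let $\eta$ be a smooth symmetric probability density supported in $[-\eps,\eps]$. Put $\zeta_l=\eta*\bfv_l$, $\bar\zeta_l=\eta*\bar\bfv_l$ and $s_l=t-lh^2$. We compare in turn the expectations of
\[
F(\zeta_{l-1},\tilde\bfu_{s_{l-1}}),\qquad F(S_{h^2}\zeta_{l-1},\tilde\bfu_{s_l}),\qquad F(\bar\zeta_l,\tilde\bfu_{s_l}),\qquad F(\zeta_l,\tilde\bfu_{s_l}).
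\]
By It\^o's formula for $\tilde\bfu$ and \eqref{eq:mixed}, the first difference is at most
\[
C\,\frac{\eps+h}{h\sqrt l}\int_{s_l}^{s_{l-1}}s^{-1/2}ds .
\]
By Taylor's formula, the second is at most $C_\eps h^4$. For the third, note that $F(\zeta_l,\tilde\bfu_{s_l})=F(\bfv_l,\eta*\tilde\bfu_{s_l})$ is a product over sites of factors of modulus at most one. It\^o's formula at each site, $\E\tau=zuv$ and \eqref{eq:mixed} bound this difference by $Ch\,l^{-1/2}(\eps+\gamma^{-1})s_l^{-1/2}$ for $l<N$, and by $Ch$ for $l=N$.

The sum of all these errors is at most $C(\eps+\gamma^{-1})+o(1)$ as $h\to0$. The mollifier at the two ends $l=0$ and $l=N$ causes errors that vanish as $h\to0$ and then $\eps\to0$. Thus
\[
\limsup_{h\to0}|\E F(\bfv_N,\Phi)-H_\gamma(t)|\le C/\gamma,
\]
so both terms converge to a common limit $H(t)$.

Finally, the second moment formula gives $\gamma\,\E[u_s^{[\gamma],(1)}(x)u_s^{[\gamma],(2)}(x)]\le Cs^{-1/2}$. By It\^o's formula the $H_\gamma$ are equicontinuous, so $H$ is continuous. The Meyer--Zheng convergence gives $H(t)=\E F(\bfu_t,\Phi)$ for almost every $t$. Right-continuity of $\bfu$ extends this to all $t>0$.
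\end{proof}

\subsection{Ancestral lineages}

Given the scheme, we run a Markov chain of $n$ lineages from level $N$ down to level $0$. Its state at level $l$ is a pair $\omega_l=(x,c)\in\mathbb L_l^n\times\{1,2\}^n$ with $\bfv_l^{(c)}(x)=\prod_iv_l^{(c_i)}(x_i)>0$. For $l\ge1$, lineages at the same site thus have the same colour. The step to level $l-1$ has two parts.
\begin{itemize}
\item At each site $x$, rank the lineages uniformly at random. Let $u$ be the component of $\bar\bfv_l(x)$ of their colour, and $v$ the other component. Independently, the lineage of rank $r\le r_*$ flips its colour with probability $z_rv/(u+z_rv)$. Lineages of higher rank do not flip.
\item Each lineage, now of colour $a$ say, moves independently from $x$ to $x\pm h$ with probability $v^{(a)}_{l-1}(x\pm h)/(2\bar v^{(a)}_l(x))$.
\end{itemize}
For a path $\omega=(\omega_0,\dots,\omega_N)$ with $\omega_l=(x^l,c^l)$, let $H(\omega)$ be $(2h)^n\bfv_N^{(c^N)}(x^N)$ times the probability that the chain started at $\omega_N$ follows $\omega$. Transitions whose probabilities are not defined above receive the value zero.

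We compare this chain with a forward system, whose law we denote by $\p^h_{\omega_0}$. It consists of $n$ independent simple random walks with steps $\pm h$. After each step, the particles at a site all take the colour of a uniformly chosen one among them. Let $J$ count the meetings of exactly two particles that arrive with different colours. Let $J'$ count the meetings of exactly three particles that do not all arrive with the same colour.

\begin{lemma}\label{le:annealed}
If no three particles of $\omega$ ever share a site, then
\[
\E H(\omega)=(2h)^n\,\bfv_0^{(c^0)}(x^0)\,\p^h_{\omega_0}(\omega)\,z^{J}.
\]
If $\rho<-\frac12$ and no four particles ever share a site, the same holds with ``$\le$'' and an additional factor $C^{J'}$.
\end{lemma}

\begin{proof}
The transition probability from level $l$ to $l-1$ depends only on $\bfv_{l-1}$. Condition on the scheme up to level $l-1$ and fix the ranking. A site with $r$ lineages of the same colour contributes $\prod_{i\le r}(u+z_iv)$ to the conditional expectation of $\bfv_l^{(c^l)}(x^l)$, by \eqref{eq:ratios}.

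Multiply the $i$-th factor by the transition probability of the lineage of rank $i$. If that lineage arrives at $x'$ with colour $a$, the result is $\frac12v_{l-1}^{(a)}(x')$, times $z_i$ if it has flipped. Since $z_1=0$, the product vanishes unless the colour at level $l$ is the one that the particle of rank one had at level $l-1$. This is the rule of the forward system.

Averaging over rankings, we obtain $\bfv_{l-1}^{(c^{l-1})}(x^{l-1})$ times the forward transition probability. There is an extra factor $z$ for each meeting counted by $J$, and a factor at most $C$ for each meeting counted by $J'$. Iterate from $l=N$ down to $l=1$.
\end{proof}

Let $G^r_\delta$ be the event that at no time $r$ particles lie in a closed interval of length $\delta$.

\begin{lemma}\label{le:nofour}
For all $z<2$, $C_0\ge1$ and $\delta>0$, the expectation $\E^h_{\omega_0}[z^JC_0^{J'};G^4_\delta]$ is bounded uniformly in $\omega_0$ and in $h<\delta/40$.
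\end{lemma}

\begin{proof}
Divide time into epochs, each ending as soon as some particle has moved by at least $\delta/10$ since the epoch began. At the start of an epoch, split the particles into clusters at all gaps larger than $\delta/4$. On $G^4_\delta$ each cluster has at most three members, and different clusters do not meet during the epoch.

Condition on all positions. Within a cluster, each meeting counted by $J$ leaves a single colour with probability at least $\frac12$, and a meeting counted by $J'$ always does. So the conditional expected weight of an epoch is at most $(C_0z/(2-z))^n$.

The durations $\sigma$ of the epochs are independent and identically distributed, and $\sup_h\E e^{-\lambda\sigma}\to0$ as $\lambda\to\infty$. Hence the number of epochs before time $t$ has all exponential moments, uniformly in $h$.
\end{proof}

We also need an invariance principle. Couple the walks so that they converge uniformly to $X$, started from distinct points. Almost surely, $X$ has no collision at time $t$, no two pairs collide at once, and any colliding pair changes its order in every neighbourhood of the collision time. The walks cannot change order without meeting. So for small $h$ no three walks share a site, and the sequence of meeting pairs, with immediate repetitions deleted, is that of $X$. Using the same coins, we see that
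\begin{equation}\label{eq:donsker}
\text{the paths, the final colouring and $J$ converge jointly in law to }(X,C_t,J_t).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:duality} a)}

Fix $\psi\in\cT$. For a set $A$ of paths of $n$ particles, put
\[
Z_n(A)=\sum_{\omega\in A}H(\omega)\,\psi^{\otimes n}(x^N),\qquad W=\langle v_N^{(1)}+v_N^{(2)},\psi\rangle .
\]
The sum over all paths equals $W^n$. By Lemma~\ref{le:scheme}, $W$ converges in law to $\langle w_t,\psi\rangle$.

Lineages at the same site have the same colour. So the law of the \emph{unlabelled} configuration does not change if we rank lineages by their labels instead of at random. With that rule, the first $n$ out of $n+1$ lineages form the chain with $n$ lineages. The events $G^r_\delta$ do not depend on the labels, and adding one particle to a path in $G^3_\delta$ gives a path in $G^4_\delta$. Hence
\begin{equation}\label{eq:consistent}
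W\,Z_n(G^3_\delta)\le Z_{n+1}(G^4_\delta).
\end{equation}

Apply Lemma~\ref{le:annealed}, and then H\"older's inequality for each starting point, using Lemma~\ref{le:nofour} with a slightly larger $z$. Starting points far from the support of $\psi$ are controlled by the Gaussian tails of the walks. Since Brownian motions have no triple collisions, we obtain for every $n$ and $\delta>0$
\begin{equation}\label{eq:UI}
\limsup_{h\to0}\E Z_n(G^4_\delta)<\infty,\qquad
\lim_{\delta'\to0}\limsup_{h\to0}\E Z_n(G^4_\delta\setminus G^3_{\delta'})=0 .
\end{equation}

We draw two conclusions. First, $Z_n(G^3_\delta)\le W^n$ and \eqref{eq:consistent} give $Z_n(G^3_\delta)^{1+1/n}\le Z_{n+1}(G^4_\delta)$. So $Z_n(G^3_\delta)$ is uniformly integrable as $h\to0$. Second,
\begin{equation}\label{eq:exhaust}
W^n-Z_n(G^3_\delta)\to0\quad\text{in probability as $h\to0$ and then $\delta\to0$.}
\end{equation}
For $n\le2$ the difference is zero. The inductive step follows from \eqref{eq:UI} and the tightness of $W$, because \eqref{eq:consistent} implies
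\[
W^{n+1}-Z_{n+1}(G^3_{\delta'})\le W\big(W^n-Z_n(G^3_\delta)\big)+Z_{n+1}(G^4_\delta\setminus G^3_{\delta'}).
\]

Now fix $c$, and let $\mu^h_\delta$ be the sum of the measures $H(\omega)\delta_{x^N}$ over all $\omega\in G^3_\delta$ with $c^N=c$. Then $\mu^h_\delta\le\bfv_N^{(c)}$. Choose $\delta_i\downarrow0$ such that the boundary of $G^3_{\delta_i}$ is a Brownian null set for almost every starting point. Along a subsequence, $\bfv_N^{(c)}$ and all the $\mu^h_{\delta_i}$ converge jointly in law to $\bfu_t^{(c)}$ and to measures $\mu_1\le\mu_2\le\dots\le\bfu_t^{(c)}$. By \eqref{eq:exhaust}, valid for all $\psi$, we have $\mu_i\uparrow\bfu_t^{(c)}$ almost surely.

By uniform integrability, $\E\mu_i$ is the vague limit of $\E\mu^h_{\delta_i}$. By Lemma~\ref{le:annealed}, Lemma~\ref{le:nofour} and \eqref{eq:donsker}, this limit is the measure \eqref{eq:dual} with the expectation restricted to $G^3_{\delta_i}$. Monotone convergence as $i\to\infty$ completes the proof. \qed

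\subsection{Proof of Theorem~\ref{thm:duality} b)}

Take $n=3$, and suppose that $W_\infty=\langle w_t,\psi\rangle$ has a finite third moment. Let $Z=Z_3(A_m)$, where $A_m$ is the set of paths with $J\le m$ in which the three particles never share a site. By Lemma~\ref{le:annealed} and \eqref{eq:donsker},
\[
\lim_{h\to0}\E Z=a_m:=\sum_b\int\bfu_0^{(b)}(y)\,\E_{y,b}\big[z^{J_t}\psi^{\otimes3}(X_t);J_t\le m\big]dy .
\]
Both types are present, so $a_m\to\infty$ by Lemma~\ref{le:three}. We obtain a contradiction by showing $a_m\le\E W_\infty^3$.

Only finitely many sites influence $W$ and $Z$. Level by level, run their resampling Brownian motions one after another. The conditional expectation of $W$ is then a continuous martingale. While level $l$ is resampled, it equals $\sum_x\pi_l(x)w(x)$, where $w(x)$ is the current total mass at $x$, and $\pi_l(x)$ is $2h$ times the mean of $\psi$ after $N-l$ random walk steps from $x$. Let $\sigma$ be the time at which this martingale first reaches a large level $K$.

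The computation in Lemma~\ref{le:annealed} bounds the conditional expectation of $Z$ at the end of level $l$ by
\[
z^m\sum_{x_1,x_2,x_3\text{ not all equal}}\ \prod_{i=1}^3\pi_l(x_i)w(x_i).
\]
This is at most quadratic in the mass of each site, and $\E(U+V)^2\le C(u+v)^2$. So the conditional expectation of $Z$ at time $\sigma$ is at most $Cz^mK^3$. On $\{\sigma=\infty\}$ we have $Z\le W^3\le K^3$. Doob's inequality now gives
\[
\E Z\le\E[W^3\wedge K^3]+Cz^mK^3\,\p(\sigma<\infty)\le\E[W^3\wedge K^3]+Cz^mK^2\,\E(W-K/2)^+ .
\]
Lemma~\ref{le:annealed} with $n=2$ shows that $W$ is bounded in $L^2$. So we may let $h\to0$ and replace $W$ by $W_\infty$. The last term then vanishes as $K\to\infty$, because $\E W_\infty^3<\infty$. \qed

\section{The analysis of the critical values}\label{sec:critical}

We put $\tht=\sqrt{2(1+\rho)}$ and $(\D g)_l=g_l-g_{l-1}$, and we write $|\cdot|$ for the Euclidean norm. Then
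\[
\langle g,Bg\rangle=|\D g|^2-\tht^2|g|^2 .
\]
Each $p_j$ is an orthogonal projection for this form, which is positive definite exactly when $\rho+\cos(\pi/n)<0$. To go further, we let the form depend on the positions of the particles.

\subsection{A criterion for finiteness}

Let $\W'$ be the set of points of $\overline\W$ that lie on at most one face. For a matrix $A$, let $\hat A$ be the derivation that it induces on the exterior algebra. If $A$ is symmetric, the eigenvalues of $\hat A$ are the sums over subsets of the eigenvalues of $A$.

\begin{lemma}\label{le:criterion}
Let $\rho\le-\frac12$ be generic. Let $Q$ be a smooth field of symmetric $(n-1)\times(n-1)$ matrices on $\W'$, with $cI\le Q\le CI$ and $Qe_j=Be_j$ on the $j$-th face. Put $A_l=\frac12Q^{-1/2}(\partial_lQ)Q^{-1/2}$. Suppose that a function $V$ satisfies
\[
\sum_{l=1}^n|\hat A_l\xi|^2\le V|\xi|^2\qquad\text{and}\qquad\int_\W Vf^2\le\int_\W|\nabla f|^2
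\]
for all $\xi\in\wedge^i\R^{n-1}$ with $i\le k$, and all Lipschitz $f$ with compact support in $\W'$. Then $\rho\le\rho_{n,k}$.
\end{lemma}

\begin{proof}
Fix $i\le k$, and write $\mathbf p_j=\wedge^ip_j$ and $\mathbf Q=\wedge^iQ$. Let $O\subset\R^n$ be a smooth, bounded, permutation invariant open set whose closure contains no point lying on two of the hyperplanes $\{x_a=x_b\}$.

For $g_0\in C_c^\infty(O\cap\W;\wedge^i\R^{n-1})$, solve $\partial_tg=\frac12\Delta g$ in $O\cap\W$. We impose $g=0$ on $\partial O$, and on the $j$-th face
\begin{equation}\label{eq:bc}
\mathbf p_jg=g,\qquad \mathbf p_j(\partial_{j+1}-\partial_j)g=0 .
\end{equation}
These conditions say that $\mathbf p_jg$ extends evenly and $(1-\mathbf p_j)g$ oddly across the face. So this is the Dirichlet heat equation for a flat vector bundle over $O$, and it has a solution that is smooth up to the boundary. Apply It\^o's formula between successive visits to new faces. By \eqref{eq:bc} there are neither jumps nor local time terms, whence
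\[
g_t(y)=\E_y\big[(\wedge^i\Pi_t)\,g_0(Y_t);\ Y_{[0,t]}\subset O\big].
\]

On the $j$-th face, $p_j$ is $Q$-orthogonal, so $\mathbf p_j$ is $\mathbf Q$-orthogonal. By \eqref{eq:bc}, integration by parts produces no boundary terms in the following computation. With $\xi=\mathbf Q^{1/2}g$ and $\eta_l=\mathbf Q^{1/2}\partial_lg$,
\[
-\frac d{dt}\int|\xi|^2=\sum_l\int\langle\partial_lg,\partial_l(\mathbf Qg)\rangle
=\sum_l\int\Big(|\eta_l+\hat A_l\xi|^2-|\hat A_l\xi|^2\Big).
\]
Since $\partial_l|\xi|^2=2\langle\xi,\eta_l+\hat A_l\xi\rangle$, the right-hand side is at least $\int(|\nabla|\xi||^2-V|\xi|^2)\ge0$. Thus $\|g_1\|_{L^2}\le C\|g_0\|_{L^2}$, with $C$ independent of $O$.

The matrices $\mathbf p_j$ are nonnegative. By monotone convergence in $O$ and $g_0$, we get $\E_y[\|{\wedge^i}\Pi_1\|\,\psi^{\otimes n}(Y_1)]<\infty$ for almost every $y$. Lemmas~\ref{le:algebra} and~\ref{le:critical} b) conclude the proof.
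\end{proof}

We will build $Q$ from local averages. For $3\le L\le n-1$ and $1\le i\le n-L$, define
\[
\ell_i=x_{i+L}-x_i,\qquad (Tg)_i=\frac1{\ell_i}\sum_{j=i}^{i+L-1}d_jg_j,
\]
and put $(Tg)_i=0$ for all other $i\in\Z$. Then $Te_j=0$ on the $j$-th face. Moreover, $|(Tg)_i-g_i|\le\sum_{i<l<i+L}|(\D g)_l|$ for $1\le i\le n-1$, so
\begin{equation}\label{eq:T}
|Tg-g|\le L|\D g| .
\end{equation}

\begin{lemma}\label{le:hardy}
For $f$ as in Lemma~\ref{le:criterion} and $0<r<L-2$,
\begin{align}
(L-2)^2\int_\W f^2\sum_i\ell_i^{-2}&\le4\Big(L+\frac1{2\sin(\pi/2n)}\Big)^2\int_\W|\nabla f|^2,\label{eq:hardy1}\\
(L-2-r)^2\int_\W f^2\max_i\ell_i^{-2}&\le n^{1+2/r}\int_\W|\nabla f|^2 .\label{eq:hardy2}
\end{align}
\end{lemma}

\begin{proof}
Let $\partial^j=\sum_{l>j}\partial_l-\frac{n-j}n\sum_l\partial_l$, so that $\partial^jd_{j'}=\ind_{j=j'}$. The vector $q=(\partial^jf)_{1\le j<n}$ satisfies $|\D q|\le|\nabla f|$. The vector field
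\[
X_i=\ell_i^{-2}\sum_{j=i}^{i+L-1}d_j\partial^j
\]
is tangent to all faces, has divergence $(L-2)\ell_i^{-2}$, and satisfies $X_if=(Tq)_i/\ell_i$. Integration by parts gives
\[
(L-2)\int f^2\sum_i\ell_i^{-2}=-2\int f\sum_i(Tq)_i/\ell_i .
\]
Now \eqref{eq:hardy1} follows from the Cauchy--Schwarz inequality, \eqref{eq:T}, and the discrete Wirtinger inequality $2\sin(\pi/2n)|q|\le|\D q|$.

For \eqref{eq:hardy2}, use the field $\sum_i\omega_iX_i$ with $\omega_i=\ell_i^{-r}/\sum_{i'}\ell_{i'}^{-r}$, and put $\Sigma=\sum_i\omega_i\ell_i^{-2}$. Since $X_i\ell_{i'}\ge0$ and $X_i\log\ell_i=\ell_i^{-2}$, we have $X_i\log\omega_i\ge-r\ell_i^{-2}$. So the divergence is at least $(L-2-r)\Sigma$. As $\max_j|q_j|\le\frac12\sqrt n\,|\D q|$, the same argument gives
\[
(L-2-r)^2\int f^2\,\Sigma\le n\int|\nabla f|^2 .
\]
Finally, Jensen's inequality gives $\Sigma\ge(\frac1n\sum_i\ell_i^{-r})^{2/r}\ge n^{-2/r}\max_i\ell_i^{-2}$.
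\end{proof}

\subsection{Proof of Theorem~\ref{thm:threshold}}

Let $\bfu_0$ have $k$ interfaces. If $|b|>k$, then $\bfu_0^{(b)}$ vanishes almost everywhere on $\W$. So Theorem~\ref{thm:duality} a) and Lemma~\ref{le:critical} a) give finiteness for $\rho<\rho_{n,k}$.

On the other hand, for some $b$ with $|b|=k\wedge(n-1)$, the function $\bfu_0^{(b)}$ is positive on a subset of $\W$ of positive measure. By Theorem~\ref{thm:duality} a) and Lemma~\ref{le:critical} b), the moment is infinite for $\rho_{n,k}<\rho<-\frac12$. For $\rho\ge-\frac12$ it is infinite by Theorem~\ref{thm:duality} b). Lemma~\ref{le:three} gives $\rho_{3,k}=-\frac12$.

Now let $n\ge4$ and $\rho=-\cos(\pi/n)+\eps$. Then $B=B_*-2\eps I$, where $B_*$ is nonnegative definite with kernel spanned by $s=(\sin(j\pi/n))_j$. Take $L=n-1$, and define
\[
\lambda(g)=(Tg)_1/(Ts)_1,\qquad \langle g,Qg\rangle=\langle g,Bg\rangle+\tau\lambda(g)^2,\qquad \tau\in(0,1).
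\]
The denominator $(Ts)_1$ is at least $\sin(\pi/n)$. Both $g\mapsto g-\lambda(g)s$ and $\partial_l\lambda$ vanish at $s$. Hence, uniformly in $x$,
\[
|g|^2\le C\big(\lambda(g)^2+\langle g,B_*g\rangle\big),\qquad |\partial_l\lambda(g)|\le C\ell_1^{-1}\langle g,B_*g\rangle^{1/2}.
\]
For $\eps\le c\tau$ it follows that $\langle g,Qg\rangle\ge\frac12(\langle g,B_*g\rangle+\tau\lambda(g)^2)$, and then that
\[
|\langle g,\partial_lQ\,g\rangle|=2\tau|\lambda(g)\,\partial_l\lambda(g)|\le C\sqrt\tau\,\ell_1^{-1}\langle g,Qg\rangle .
\]
So we can take $V=C\tau\ell_1^{-2}$. Because $L-2>0$, inequality \eqref{eq:hardy1} verifies the hypothesis of Lemma~\ref{le:criterion} for small $\tau$. Choosing a small $\eps>0$ with $\rho$ generic gives $\rho_{n,k}>-\cos(\pi/n)$. \qed

\subsection{Proof of Theorem~\ref{thm:asymptotics}: lower bounds}

Fix $\delta\in(0,1)$, assume $\tht\le n^{-1/2}$, and let $L=\lfloor n^{1/4}\rfloor$, so that $\tht L\to0$. Constants $C$ and terms $o(1)$ may depend on $\delta$, but not on $x$, $k$ or $\tht$. Put $\nu_i=L/\ell_i$ and $\nu_*=\max_i\nu_i$. Lemma~\ref{le:hardy} with $r=\sqrt L$ gives
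\begin{equation}\label{eq:hardy3}
\int f^2\sum_i\nu_i^2\le(1+o(1))\frac{4n^2}{\pi^2}\int|\nabla f|^2,\qquad
\int f^2\nu_*^2\le(1+o(1))\,n\int|\nabla f|^2 .
\end{equation}

\emph{Step 1: the choice of $Q$.} Let $\omega(\kappa)=2|\sin(\kappa/2)|$ for $\kappa\in[-\pi,\pi]$. Consider the Fourier multipliers on $\ell^2(\Z)$ with symbols
\[
K=2(\tht^2-\omega^2)^++\delta\tht^2\ind_{\omega\le2\tht},\qquad q=\omega^2-\tht^2+K\ge c(\omega^2+\tht^2).
\]
We set $Q=B+T^\top KT$. Then $Qe_j=Be_j$ on the $j$-th face, and $Q$ is bounded. By \eqref{eq:T} and $\|K\|\le3\tht^2$,
\[
|g|_Q^2:=\langle g,Qg\rangle=(1+o(1))\langle g,qg\rangle\ge c\big(|\D g|^2+\tht^2|g|^2\big).
\]
On the support of $K$ we have $q\le C\tht^2$, so $|Kv|\le C\tht|q^{-1/2}Kv|$ for $v\in\ell^2(\Z)$. Using \eqref{eq:T} again, we get $|\langle Kv,Tg\rangle|\le(1+o(1))|q^{-1/2}Kv|\,|g|_Q$.

We have $K^2/q\le4(\tht^2-\omega^2)^++4\delta\tht^2\ind_{\omega\le2\tht}$. Integrating this bound, and taking its supremum, gives
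\begin{equation}\label{eq:sigma}
|Q^{-1/2}T^\top Kv|^2\le(1+o(1))|q^{-1/2}Kv|^2\le\min\big(\sigma_1|v|_1^2,\ \sigma_2|v|^2\big),
\end{equation}
where
\[
\sigma_1=\Big(\frac8{3\pi}+3\delta+o(1)\Big)\tht^3,\qquad\sigma_2=(4+4\delta+o(1))\tht^2 .
\]

\emph{Step 2: the derivative of $Q$.} Direct differentiation shows that $(\partial_lT)g$ is a sum of three terms of the form $\langle a_l,g\rangle v_l$:
\[
\begin{array}{lll}
\text{(i)}&\langle a_l,g\rangle=-(\D g)_l,&v_l=\sum_{l-L<i<l}e_i/\ell_i,\\[1mm]
\text{(ii)}&\langle a_l,g\rangle=(Tg)_l-g_l,&v_l=e_l/\ell_l,\\[1mm]
\text{(iii)}&\langle a_l,g\rangle=g_{l-1}-(Tg)_{l-L},\qquad&v_l=e_{l-L}/\ell_{l-L}.
\end{array}
\]
Here terms involving $\ell_i$ with $i\notin[1,n-L]$ are omitted. For each of the three families, put $\sa_l=Q^{-1/2}a_l$ and $\sb_l=Q^{-1/2}T^\top Kv_l$. Then $2A_l$ is the sum over the families of $\sa_l\sb_l^\top+\sb_l\sa_l^\top$.

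For family (i), we have $\frac1{2\pi}\int\omega^2/q\to1$. Moreover, the row and column sums of the matrix with columns $v_l$ are at most $\nu_*$. With \eqref{eq:sigma} this gives
\begin{equation}\label{eq:family}
\begin{gathered}
|\sa_l|^2\le1+o(1),\qquad\Big\|\sum_l\sa_l\sa_l^\top\Big\|\le C,\\
\sum_l|v_l|_1^2\le\sum_i\nu_i^2,\qquad|\sb_l|^2\le\sigma_1\nu_*^2,\qquad\Big\|\sum_l\sb_l\sb_l^\top\Big\|\le\sigma_2\nu_*^2 .
\end{gathered}
\end{equation}
For families (ii) and (iii), $|\langle a_l,g\rangle|$ is at most a sum of $L$ consecutive entries of $\D g$ in absolute value. So the two bounds in the first line become $CL$ and $CL^2$. The three bounds in the second line improve by a factor $L^{-2}$.

\emph{Step 3: any number of walls.} The matrix $\sa\sb^\top+\sb\sa^\top$ has at most two nonzero eigenvalues, $\langle\sa,\sb\rangle\pm|\sa||\sb|$, and they do not have the same sign. Its derivation therefore has norm at most $|\sa||\sb|+|\langle\sa,\sb\rangle|$.

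For family (i) the inner product is negligible. To see this, let $\beta=\sqrt{\sigma_1}\,|v_l|_1$ and $g=Q^{-1}T^\top Kv_l$. Then $|g|_Q\le\beta$ and $\langle\sa_l,\sb_l\rangle=-(\D g)_l$. The equation for $g$ reads
\[
(\D g)_j-(\D g)_{j+1}=\big(\tht^2g+T^\top K(v_l-Tg)\big)_j,\qquad1\le j<n .
\]
Since $\|T\|\le CL$, the right-hand side has norm at most $CL\tht\beta$. Also $|\D g|\le C\beta$. Therefore
\[
\max_l(\D g)_l^2\le\tfrac1n|\D g|^2+2|\D g|\cdot CL\tht\beta=o(\beta^2).
\]
Summing over $l$ with Minkowski's inequality, the families (ii) and (iii) contribute a relative error $O(L^{-1/2})$. So we may take
\[
V=\tfrac14(1+o(1))\,\sigma_1\sum_i\nu_i^2 .
\]
Fix $\eps>0$ and choose $\delta$ small. By \eqref{eq:hardy3}, Lemma~\ref{le:criterion} applies for large $n$ and every $k$ whenever $\rho$ is generic and
\[
\frac2{3\pi}\tht^3\cdot\frac{4n^2}{\pi^2}\le1-\eps .
\]
As $1+\rho=\tht^2/2$, this is the lower bound in a).

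\emph{Step 4: at most $k$ walls.} The derivation of $\sa\sb^\top$ sends $\xi$ to $\sa\wedge\iota_\sb\xi$, where $\iota$ denotes contraction. For $\xi$ of degree at most $k$,
\[
\sum_l|\sa_l\wedge\iota_{\sb_l}\xi|^2\le\max_l|\sa_l|^2\sum_l|\iota_{\sb_l}\xi|^2\le k\max_l|\sa_l|^2\,\Big\|\sum_l\sb_l\sb_l^\top\Big\|\,|\xi|^2 .
\]
The same holds with $\sa$ and $\sb$ exchanged. By \eqref{eq:family}, the displayed term for family (i) is at most $(1+o(1))k\sigma_2\nu_*^2|\xi|^2$. Each of the other five terms is at most $Ck(\sigma_1+\sigma_2/L)\nu_*^2|\xi|^2$, which is of smaller order. So we may take
\[
V=(1+\delta+o(1))\,k\tht^2\nu_*^2 .
\]
By \eqref{eq:hardy3}, Lemma~\ref{le:criterion} now applies when $k\tht^2n\le1-\eps$. This is the lower bound in b). \qed

\subsection{Proof of Theorem~\ref{thm:asymptotics}: upper bounds}

We confine the particles to a fixed density profile and show that the weight grows faster than the probability of confinement decays.

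Let $\varphi$ be smooth, positive on an interval $(-R,R)$ and zero elsewhere, with $\int\varphi^2=1$. Let $\Phi$ be the distribution function of $\varphi^2$. With $x_{(l)}$ denoting the order statistics, define
\[
\mathcal O=\big\{x\in(-R,R)^n:\ \mathfrak d(x)<n^{3/5}\big\},\qquad\mathfrak d(x)=\max_l|n\Phi(x_{(l)})-l| .
\]
Let $\lambda$ be the principal Dirichlet eigenvalue of $-\frac12\Delta$ on $\mathcal O$, with normalized eigenfunction $\Psi$. The function $\mathfrak d$ is $Cn$-Lipschitz. Under the density $(\varphi^2)^{\otimes n}$, it exceeds $\frac12n^{3/5}$ with probability at most $Ce^{-cn^{1/5}}$, by the Dvoretzky--Kiefer--Wolfowitz inequality. Using $\varphi^{\otimes n}$ times a cutoff in $\mathfrak d$ as a test function, we get
\begin{equation}\label{eq:lambda}
\lambda\le(1+o(1))\,\frac n2\int\varphi'^2 .
\end{equation}

Let $\tilde\p$ be the law of stationary Brownian motion conditioned to stay in $\mathcal O$. Up to time $t$, its density with respect to $\int\p_y\,dy$ is $e^{\lambda t}\Psi(X_0)\Psi(X_t)\ind\{X_{[0,t]}\subset\mathcal O\}$. This process is reversible, and its drift $\nabla\log\Psi$ has mean square $2\lambda\le Cn$.

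Fix $\delta>0$. A \emph{block} $I$ is a set of $m$ consecutive labels $j_0+1,\dots,j_0+m$ with $\delta n\le j_0\le(1-\delta)n$. Put $x_I=\Phi^{-1}(j_0/n)$ and $\nu_I=n\varphi(x_I)^2$. Let $p^I_j$ be the restriction of $p_j$ to the $m-1$ gaps inside the block. Let $\Pi^I_t$ be the product of these matrices along the path, with \emph{later} collisions written on the left, and define
\[
\chi_I(r)=\liminf_{t\to\infty}\frac1t\,\tilde\E\log\|{\wedge^r}\Pi^I_t\| .
\]
Consider disjoint blocks, and integers $r_I$ with sum $k'\le k$. Restrict the nonnegative matrices $\wedge^{k'}p_j$ to sets with $r_I$ walls inside each block $I$. This can only decrease their product, and the restricted product is the tensor product over the blocks. By reversibility, Lemma~\ref{le:algebra} and Jensen's inequality,
\[
\int_{\mathcal O\cap\W}\E_y\Gamma_t\,dy\ge c_n\exp\Big(-\lambda t+\sum_I\tilde\E\log\|{\wedge^{r_I}}\Pi^I_t\|\Big).
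\]
By Lemma~\ref{le:critical} a), it follows that
\begin{equation}\label{eq:necessary}
\rho<\rho_{n,k}\quad\Longrightarrow\quad\sum_I\chi_I(r_I)\le\lambda .
\end{equation}

\begin{lemma}\label{le:block}
Fix $r\in\N$ and put $\Lambda=(r+\frac12)\pi$. Suppose that $m$ is of order $n^{2/3}$ and that $m\tht\to\Lambda$. Then, uniformly over blocks,
\[
\chi_I(r)\ge\frac{\nu_I^2}{2m^2}\Big(\sum_{\alpha=1}^r(\Lambda^2-\pi^2\alpha^2)-o(1)\Big).
\]
\end{lemma}

\begin{proof}
Number the particles of the block from $1$ to $m$. Measure space from $x_I$ in units of $m/\nu_I$, and time in units of $(m/\nu_I)^2$. Since $X$ stays in $\mathcal O$ and $n^{3/5}\ll m\ll n$, we have $\max_l|Y_l-l/m|=o(1)$, deterministically and at all times. Moreover,
\[
dY_l=d\beta_l+b_l\,dt+d\cL_{l-1}-d\cL_l .
\]
Here the $\beta_l$ are independent Brownian motions, $\cL_j$ increases only when $Y_j=Y_{j+1}$, and $\tilde\E|b|^2\le C(m/\nu_I)^2n=O(n^{1/3})$.

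We identify $g\in\R^{m-1}$, where $g_0=g_m=0$, with the step function that equals $g_j$ on $[Y_j,Y_{j+1})$ and vanishes outside $[Y_1,Y_m)$. Let $\bar g$ be the linear interpolation of $j/m\mapsto g_j$. We call $g$ \emph{regular} if $\bar g$ is bounded in $H^1_0(0,1)$ by a constant. In that case $\|g-\bar g\|_\infty=o(1)$ and $|\D g|^2=O(1/m)$. We call a process \emph{negligible} if its supremum over a unit time interval tends to zero in $L^1(\tilde\p)$.

\emph{Step 1: It\^o's formula.} Let $g$ be either constant in time or of the form $\Pi^I_tg(0)$. In the second case $g_j$ jumps only when the $j$-th gap has length zero. For $\eta\in C_c^\infty(0,1)$, the integral
\[
\langle\eta,g\rangle=-\sum_l(\D g)_l\int_0^{Y_l}\eta
\]
is therefore continuous in time. For large $n$,
\begin{equation}\label{eq:ito}
\begin{aligned}
d\langle\eta,g\rangle={}&\tfrac12\langle\eta'',g\rangle\,dt+\sum_{j=1}^{m-1}\eta(Y_j)(2g_j-g_{j-1}-g_{j+1})\,d\cL_j\\
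&-\sum_l\eta(Y_l)(\D g)_l\,(d\beta_l+b_l\,dt).
\end{aligned}
\end{equation}
If the last sum is formed with any adapted regular vector, its quadratic variation has rate $O(1/m)$ and its drift has mean size $O(n^{-1/6})$. So it is negligible.

\emph{Step 2: the local times.} Define the random measure
\[
\mu(dt,dx)=\frac2{m^2}\sum_{j=1}^{m-1}\delta_{Y_j}(dx)\,d\cL_j(t).
\]
Apply \eqref{eq:ito} to the constant vector $g_j=\frac jm(1-\frac jm)$. Then $\langle\eta,g\rangle$ is constant up to $o(1)$, while $\langle\eta'',g\rangle=-2\int\eta+o(1)$ and $2g_j-g_{j-1}-g_{j+1}=2/m^2$. Hence
\begin{equation}\label{eq:LLN}
\int_0^t\!\!\int\eta\,d\mu-t\int\eta\quad\text{is negligible for every }\eta\in C_c^\infty(0,1).
\end{equation}
If instead $g=\Pi^I_tg(0)$, then $(Bg)_j=0$ whenever $\cL_j$ increases. So $2g_j-g_{j-1}-g_{j+1}=\tht^2g_j$ there, and the local time term in \eqref{eq:ito} equals $\frac12m^2\tht^2\int\eta g\,d\mu$.

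\emph{Step 3: an invariant cone.} For $\alpha\le r$, let $g^\alpha(t)=\Pi^I_t(\sin(\alpha\pi j/m))_j$, and let $E_t$ be the span of these vectors. The form $B$ of the block is negative definite on $E_0$, because $\Lambda>r\pi$. By \eqref{eq:B}, no $p_j^I$ increases $\langle g,Bg\rangle$. So $E_t$ always has dimension $r$, and all $g\in E_t$ satisfy $|\D g|\le\tht|g|$. This gives
\[
\|\bar g'\|_2\le(\Lambda+o(1))\|\bar g\|_2 .
\]
Since $\Lambda<(r+1)\pi$, the first $r$ sine coefficients of $\bar g$ control its $H^1$ norm.

Choose $\eta_\alpha\in C_c^\infty(0,1)$ within distance $\eps$ of $\sqrt2\sin(\alpha\pi x)$ in $H^1$. For small $\eps$ and large $n$, the matrix $G_t=(\langle\eta_\alpha,g^{\alpha'}(t)\rangle)_{\alpha,\alpha'\le r}$ is then always invertible. The basis $\hat g^\alpha(t)$ of $E_t$ that is dual to the $\eta_\alpha$ is regular, with a bound that does not depend on $\eps$.

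\emph{Step 4: the determinant.} By linearity, the entries of $(dG)G^{-1}$ are given by the right-hand side of \eqref{eq:ito} evaluated at the vectors $\hat g^\alpha$. So, up to a negligible process,
\begin{equation}\label{eq:logdet}
d\log|\det G|=\sum_{\alpha\le r}\Big(\tfrac12\langle\eta_\alpha'',\hat g^\alpha\rangle\,dt+\tfrac12m^2\tht^2\int\eta_\alpha\hat g^\alpha\,d\mu\Big).
\end{equation}
Integration by parts and $\langle\eta_\alpha,\hat g^\alpha\rangle=1$ give $\langle\eta_\alpha'',\hat g^\alpha\rangle=-\pi^2\alpha^2+O(\eps)+o(1)$.

For the second term we need some regularity in time. For fixed $\eta\in C^\infty_c(0,1)$, apply It\^o's formula to $\langle\eta,\hat g^\alpha\rangle=\sum_{\alpha'}\langle\eta,g^{\alpha'}\rangle(G^{-1})_{\alpha'\alpha}$. All coefficients are again expressed through the regular vectors $\hat g^{\alpha'}$. By \eqref{eq:LLN}, the increment over $[s,t]$ is at most $C(t-s)$ plus a negligible error. Together with the spatial regularity, this shows that the functions $\hat g^\alpha(t,x)$ are bounded and asymptotically equicontinuous in probability, jointly in $(t,x)$.

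We may therefore freeze $\hat g^\alpha$ on a fine space-time grid and use \eqref{eq:LLN} to replace $\mu$ by Lebesgue measure. The errors are uniformly integrable, because \eqref{eq:LLN} holds in $L^1$. Thus the integral of $\eta_\alpha\hat g^\alpha\,d\mu$ over a unit time interval tends to $1$ in $L^1$.

These estimates use only the stationarity of $Y$ and the regularity of the adapted vectors $\hat g^\alpha$. So they hold uniformly over all unit time intervals. By \eqref{eq:logdet}, the mean increment of $\log|\det G|$ over each such interval is at least
\[
\tfrac12\sum_{\alpha\le r}(\Lambda^2-\pi^2\alpha^2)-O(\eps)-o(1).
\]
Since $|\det G_t|\le C_n\|{\wedge^r}\Pi^I_t\|$, the lemma follows on letting $\eps\to0$ and undoing the time change.
\end{proof}

\begin{proof}[Upper bound in a)]
Let $\tht^3n^2=(1+\eps)\,3\pi^3/8$ with $\eps>0$ small. Fix $r$, take $m=\lfloor\Lambda/\tht\rfloor$, fill the admissible range of labels with adjacent blocks, and put $r_I=r$. For large $n$, the total number of walls is at most $n\tht/\pi\le n^{1/3}$. By Lemma~\ref{le:block} and a Riemann sum,
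\[
\sum_I\chi_I(r)\ge(1-o(1))\,\frac{\sum_{\alpha\le r}(\Lambda^2-\pi^2\alpha^2)}{2\Lambda^3}\;\tht^3n^3\int_{\Phi^{-1}(\delta)}^{\Phi^{-1}(1-\delta)}\varphi^6 .
\]
The fraction tends to $1/(3\pi)$ as $r\to\infty$.

For $\varphi=(\pi\cosh x)^{-1/2}$ we have $\int\varphi'^2=\frac18$ and $\int\varphi^6=\frac1{2\pi^2}$. For this function,
\[
\frac1{3\pi}\tht^3n^3\int\varphi^6=(1+\eps)\,\frac n2\int\varphi'^2 .
\]
Choose an admissible $\varphi$ close to it in $H^1$, then $r$ large and $\delta$ small. By \eqref{eq:lambda}, we get $\sum_I\chi_I(r)>\lambda$ for large $n$. So \eqref{eq:necessary} gives $\rho_{n,k}\le\rho$ for all $k\ge n^{1/3}$.
\end{proof}

\begin{proof}[Upper bound in b)]
Let $1+\rho=(1+\eps)/(2kn)$ and $m=\lfloor n^{2/3}\rfloor$. Put $s=(\sin(j\pi/m))_j$, and regard $\Pi^I_t$ as a function of $\kappa=\log z$. Its entries are polynomials in $z$ with nonnegative coefficients. Hence
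\[
f(\kappa)=\log\big(\langle s,\Pi^I_ts\rangle/|s|^2\big)
\]
is convex. It differs from $\log\|\Pi^I_t\|$ by at most a constant $C_n$.

Let $\kappa_0$ and $\kappa_1$ correspond to $\tht=2\sin(\pi/2m)$ and $\tht=3\pi/(2m)$. At $\kappa_0$ every $p^I_j$ fixes $s$, so $f(\kappa_0)=0$. At $\kappa_1$, Lemma~\ref{le:block} with $r=1$ gives $\chi_I(1)\ge(1-o(1))\nu_I^2(\kappa_1-\kappa_0)$. Since $k=o(n^{1/3})$, our value $\kappa\sim1+\rho$ is much larger than $\kappa_1$. Convexity gives $f(\kappa)\ge\frac{\kappa-\kappa_0}{\kappa_1-\kappa_0}f(\kappa_1)$, and so
\[
\chi_I(1)\ge(1-o(1))\,\nu_I^2(1+\rho).
\]
Place $k$ adjacent blocks at a maximum of $\varphi$. They contain $km=o(n)$ particles, whence
\[
\sum_I\chi_I(1)\ge(1+\eps-o(1))\,\frac n2\|\varphi\|_\infty^4 .
\]
For $\varphi=e^{-|x|}$ we have $\int\varphi'^2=\|\varphi\|_\infty^4$. Choosing an admissible $\varphi$ close to this function in $H^1$, we conclude from \eqref{eq:lambda} and \eqref{eq:necessary} that $\rho_{n,k}\le\rho$ for large $n$. This completes the proof of Theorem~\ref{thm:asymptotics}.
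\end{proof}

\begin{thebibliography}{HHLT08}\small
\bibitem[B17]{B17} N.~Berestycki. An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.} 22, 2017.
\bibitem[BDE11]{BDE11} J.~Blath, L.~D\"oring and A.~Etheridge. On the moments and the interface of the symbiotic branching model. \emph{Ann. Probab.} 39:252--290, 2011.
\bibitem[BHO16]{BHO16} J.~Blath, M.~Hammer and M.~Ortgiese. The scaling limit of the interface of the continuous-space symbiotic branching model. \emph{Ann. Probab.} 44:807--866, 2016.
\bibitem[BO20]{BO20} J.~Blath and M.~Ortgiese. The symbiotic branching model: duality and interfaces. arXiv:2002.02825.
\bibitem[DK99]{DK99} P.~Donnelly and T.~G.~Kurtz. Particle representations for measure-valued population models. \emph{Ann. Probab.} 27:166--205, 1999.
\bibitem[DM12]{DM12} L.~D\"oring and L.~Mytnik. Mutually catalytic branching processes and voter processes with strength of opinion. \emph{ALEA} 9:1--51, 2012.
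\bibitem[DP98]{DP98} D.~A.~Dawson and E.~A.~Perkins. Long-time behavior and coexistence in a mutually catalytic branching model. \emph{Ann. Probab.} 26:1088--1138, 1998.
\bibitem[EF04]{EF04} A.~M.~Etheridge and K.~Fleischmann. Compact interface property for symbiotic branching. \emph{Stochastic Process. Appl.} 114:127--160, 2004.
\bibitem[HHLT08]{HHLT08} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, A.~Laptev and J.~Tidblom. Many-particle Hardy inequalities. \emph{J. Lond. Math. Soc.} 77, 2008. arXiv:math/0608299.
\bibitem[HO15]{HO15} M.~Hammer and M.~Ortgiese. The infinite rate symbiotic branching model: from discrete to continuous space. arXiv:1508.07826.
\bibitem[HOV18]{HOV18} M.~Hammer, M.~Ortgiese and F.~V\"ollering. A new look at duality for the symbiotic branching model. \emph{Ann. Probab.} 46:2800--2862, 2018. Numbering as in arXiv:1509.00354.
\bibitem[KM12]{KM12} A.~Klenke and L.~Mytnik. Infinite rate mutually catalytic branching in infinitely many colonies: construction, characterization and convergence. \emph{Probab. Theory Related Fields} 154, 2012. arXiv:0901.0623.
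\bibitem[KO10]{KO10} A.~Klenke and M.~Oeler. A Trotter-type approach to infinite rate mutually catalytic branching. \emph{Ann. Probab.} 38, 2010. arXiv:0901.2993.
\bibitem[M98]{M98} L.~Mytnik. Uniqueness for a mutually catalytic branching model. \emph{Probab. Theory Related Fields} 112:245--253, 1998.
\bibitem[N41]{N41} B.~Sz.-Nagy. \"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung. \emph{Acta Sci. Math. (Szeged)} 10:64--74, 1941.
\bibitem[S58]{S58} F.~Spitzer. Some theorems concerning 2-dimensional Brownian motion. \emph{Trans. Amer. Math. Soc.} 87:187--197, 1958.
\bibitem[W85]{W85} M.~Wojtkowski. Invariant families of cones and Lyapunov exponents. \emph{Ergodic Theory Dynam. Systems} 5:145--161, 1985.
\end{thebibliography}

\end{document}
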